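\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Car}[1]{\left\Vert #1\right\Vert_{Carleson}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Carleson Measures for the Drury-Arveson Space:\\ a Short Proof and a Dimension-Free Test}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arcozzi, Rochberg and Sawyer characterized the Carleson measures of the Drury-Arveson space $H_n^2$ by a simple condition and a split tree condition on a Bergman tree. We give a short proof. We first show, without trees, that $\mu$ is a Carleson measure exactly when
\[
\int_B\int_B\re\frac{1}{1-\ip{z}{w}}\,d\mu(z)\,d\mu(w)\le C\mu(B)
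\]
for all nonisotropic tents $B$. The tools are the Vitali covering lemma and Chebyshev's inequality. The constants are absolute, so the test is valid for $n=\infty$; this answers a question of those authors.

One average over the unitary group turns the test into the tree conditions, both for $H_n^2$ and for the Besov-Sobolev spaces $B_2^\sigma$, $0<\sigma<1/2$. The split tree condition involves a count of generations, and an example shows that this count has to be adapted to the tree.
\end{abstract}

\tableofcontents

\section{Overview}

This paper reproves the main theorem of \cite{ARS} by a shorter route. Section 2 has the statements, the earlier work and an application. Section 3 has the one analytic estimate that is needed, a testing theorem for positive kernels. The Carleson measures are characterized in Section 4. The appendix contains two constructions of trees, which play no part in the proofs.

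\section{Introduction}

\subsection{Function Spaces}

For $0<\sigma\le1/2$ let $B_2^\sigma(\B_n)$ be the Hilbert space on the unit ball of $\mathbb{C}^n$ with reproducing kernel $k_w(z)=(1-\ip{z}{w})^{-2\sigma}$. Up to equivalence of norms this is the usual Besov-Sobolev space \cite{Zhu}. The Drury-Arveson space is $H_n^2=B_2^{1/2}(\B_n)$. When no tree is involved we allow $n=\infty$, the ball of $\ell^2$.

On the closed ball put
\[
\rho(z,w)=|1-\ip{z}{w}|^{1/2},\qquad \rho^*(z,w)=\min_t\rho(e^{it}z,w)=(1-|\ip{z}{w}|)^{1/2}.
\]
The function $\rho$ satisfies the triangle inequality \cite[Proposition 5.1.2]{Rud}, and therefore so does $\rho^*$. Note that $\rho(z,z)>0$ at interior points. We write $B(x,r)=\{z\in\B_n:\rho(z,x)<r\}$, and call this ball a \emph{tent} if $|x|=1$. If $z=|z|\zeta$ with $|\zeta|=1$, then for every $w$
\begin{equation}\label{radial}
\rho(z,\zeta)=(1-|z|)^{1/2}\le\rho^*(z,w)\le\rho(z,w).
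\end{equation}
Hence a nonempty ball with center $x=|x|\zeta$ satisfies
\begin{equation}\label{tent}
B(x,r)\subset B(\zeta,2r)\subset B(x,3r).
\end{equation}
The real part of the kernel of $H_n^2$ is
\[
P(z,w)=\re\frac1{1-\ip{z}{w}}=\frac12+\frac{1-|\ip{z}{w}|^2}{2\rho(z,w)^4},
\]
so that
\begin{equation}\label{size}
\frac{\rho^*(z,w)^2}{2\rho(z,w)^4}\le P(z,w)-\frac12\le\frac{\rho^*(z,w)^2}{\rho(z,w)^4}.
\end{equation}

\subsection{Carleson Measures}

Let $\mu$ be a positive Borel measure on $\B_n$, and let $\Car{\mu}$ be the norm of the inclusion of $B_2^\sigma(\B_n)$ in $L^2(\mu)$. We say $\mu$ is a Carleson measure if this norm is finite. We take $\mu$ finite throughout; both the embedding and the tree conditions below require this.

A Bergman tree $\mathcal{T}_n$, defined in Subsection \ref{trees}, indexes a partition of $\B_n$ into kubes $K_\alpha$ with centers $c_\alpha$. We use the notation of \cite{ARS}. Thus $d$ denotes depth and tree distance, $\alpha\wedge\beta$ is the last common ancestor, $S(\alpha)=\bigcup_{\beta\ge\alpha}K_\beta$, and $I^*\mu(\alpha)=\mu(S(\alpha))$. The kubes are grouped into rings $[\alpha]$, which form a second tree, and $[z]$ is the ring containing the point $z$. With $\mathcal{U}_n$ the unitary group,
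\[
d^*([\delta],[\delta'])=\min_{U\in\mathcal{U}_n}d([Uc_\delta],[Uc_{\delta'}]).
\]

\begin{definition}\label{pairs}
Fix integers $L>\ell\ge1$. For $k\ge0$, $\mathcal{G}^{(k)}(\gamma)$ is the set of pairs $(\delta,\delta')$ of vertices of depth $d(\gamma)+k+2$ such that $\delta\wedge\delta'=\gamma$ and
\[
2\ell<d^*([\delta],[\delta'])\le d([\delta],[\delta'])\le2L.
\]
\end{definition}

The \emph{simple condition} and the \emph{split tree condition} are
\begin{gather}
2^{d(\alpha)}I^*\mu(\alpha)\le \mathsf{A},\qquad\alpha\in\mathcal{T}_n,\label{simple}\\
\sum_{k\ge0}\sum_{\gamma\ge\alpha}2^{d(\gamma)-k}\sum_{(\delta,\delta')\in\mathcal{G}^{(k)}(\gamma)}I^*\mu(\delta)I^*\mu(\delta')\le\mathsf{S}\,I^*\mu(\alpha),\qquad\alpha\in\mathcal{T}_n.\label{split}
\end{gather}
Let $\mathsf{A}(\mu)$ and $\mathsf{S}(\mu)$ be the least constants that serve for all unitary rotations of a fixed tree. The main theorem of \cite{ARS}, Theorem 34 there and Theorem \ref{main} here, says that for $H_n^2$
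\begin{equation}\label{norm}
\Car{\mu}\approx\sqrt{\mathsf{A}(\mu)}+\sqrt{\mathsf{S}(\mu)}.
\end{equation}
In \cite[Section 4.2.4]{ARS} the split tree condition is first obtained in the form
\begin{equation}\label{split2}
\sideset{}{'}\sum_{\beta,\beta'\ge\alpha}2^{2d(\beta\wedge\beta')-d([\beta]\wedge[\beta'])}\mu(K_\beta)\mu(K_{\beta'})\le\mathsf{S}\,I^*\mu(\alpha),\qquad\alpha\in\mathcal{T}_n,
\end{equation}
where the prime restricts the sum to pairs with
\[
\max_Ud([Uc_\beta]\wedge[Uc_{\beta'}])\le d([\beta]\wedge[\beta'])+L
\]
for an unspecified constant $L$. We prove (\ref{norm}) for both forms.

Two features of our statement should be pointed out. First, we take $\ell$ and $L$ large in terms of the tree, whereas Definition 1 of \cite{ARS} is the case $(\ell,L)=(1,2)$. We do not prove (\ref{norm}) for that pair, and it is not true in general: Proposition \ref{example} gives a tree, made by the construction in \cite{ARS}, for which it fails. Second, \cite[Section 4.2.2]{ARS} states and uses the property that each $S(\alpha)$ is comparable to a tent. Since this depends on how parents are chosen, we include it in the definition of a Bergman tree.

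Our route to (\ref{norm}) passes through the quantity
\[
\mathsf{E}(\mu)=\sup_B\frac1{\mu(B)}\int_B\int_BP\,d\mu\,d\mu,
\]
the supremum being over tents of positive measure. Theorem \ref{test} shows that $\Car{\mu}^2\approx\mathsf{E}(\mu)$ with absolute constants. For finite $n$, the sufficiency of testing on tents was obtained in \cite{ARS} as a consequence of (\ref{norm}). Whether the constants could be freed of the dimension was left open there.

The proof in \cite{ARS} transfers the whole operator with kernel $P$ to the tree and expands it along the rings. The pieces are estimated by a two weight inequality, a maximal theorem and the Vinogradov-Seni\v{c}kin test. Tchoundja \cite{Tch} characterized the same measures by testing on balls, using a notion of curvature and a good $\lambda$ inequality. Volberg and Wick \cite{VW} reached every $\sigma>0$ with the non-homogeneous $T(1)$ method; see also \cite{HM}. All of these arguments are finite dimensional. Here the operator is bounded by one covering argument, and the tree enters only in comparing two testing conditions.

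Several ingredients are borrowed. The passage to the real part of the kernel and the idea of averaging over rotations come from \cite{ARS}; we prove what we need of both. Lemma \ref{level} is an integrated good $\lambda$ inequality, and the device of shrinking a Whitney ball until it is doubling belongs to non-homogeneous Calder\'on-Zygmund theory \cite{NTV,Tol}. The step that follows it is restricted type interpolation \cite{SW}, done by hand. For reciprocals of quasi-metrics, such as the kernel in Subsection \ref{small}, testing on balls is studied in \cite{KV}, and we recall its sufficiency without doubling being attributed to F. Nazarov; we claim no novelty in that case. The potential theory of $P$ itself is developed in \cite{CH}.

\subsection{An application: complete Nevanlinna-Pick kernels}

By \cite{AM}, the kernel of a separable irreducible complete Nevanlinna-Pick space on a set $X$ has the form
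\[
\frac{\overline{g(x)}g(y)}{1-\ip{\varphi(y)}{\varphi(x)}},\qquad \varphi:X\to\B_n,\quad n\le\infty.
\]
The space consists of the functions $g\cdot(h\circ\varphi)$, $h\in H_n^2$, with the quotient norm. So if $g$ and $\varphi$ are measurable, a measure $\mu$ on $X$ has the same Carleson norm as $\varphi_*(|g|^2\mu)$. By Theorem \ref{test} the square of this norm is comparable to $\mathsf{E}(\varphi_*(|g|^2\mu))$, with absolute constants. This includes the case $n=\infty$, to which the tree conditions do not apply.

\section{Inequalities for positive kernels}

In this section $1\le n\le\infty$, $0<s\le2$, and $W$ is a symmetric Borel kernel on $\B_n$ such that
\begin{gather}
0\le W(x,y)\le\rho(x,y)^{-s},\label{k1}\\
W(x,y)\le W(x',y)+\frac{14\,\rho(x,x')}{\rho(x,y)^{s+1}}\quad\text{when }\rho(x,y)\ge2\rho(x,x').\label{k2}
\end{gather}
Write $Tf(x)=\int W(x,y)f(y)\,d\mu(y)$.

\begin{theorem}\label{positive}
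Let $A,E>0$ and $\kappa\ge1$. Suppose that for all $x\in\B_n$ and $r>0$
\begin{gather}
\mu(B(x,r))\le Ar^s,\label{growth}\\
\int_{B(x,r)}\int_{B(x,r)}W\,d\mu\,d\mu\le E\mu(B(x,\kappa r)).\label{energy}
\end{gather}
Then $T$ has norm at most $216\,C_0$ on $L^2(\mu)$, where $C_0=30A+(5\kappa)^3E$.
\end{theorem}

By Fubini's theorem, for $q>0$ and $0\le t\le R$,
\begin{equation}\label{shell}
\int_{t\le\rho(x,y)<R}\frac{d\mu(y)}{\rho(x,y)^q}\le\frac{\mu(B(x,R))}{R^q}+q\int_t^R\frac{\mu(B(x,\tau))}{\tau^{q+1}}\,d\tau.
\end{equation}
Together with (\ref{growth}) this gives
\begin{equation}\label{tail}
\int_{\rho(x,y)\ge t}\frac{d\mu(y)}{\rho(x,y)^q}\le\frac{q}{q-s}At^{s-q},\qquad q>s,\quad t>0.
\end{equation}

\begin{lemma}\label{level}
Assume (\ref{growth}) and (\ref{energy}). If $0\le f\le1$, $\lambda>0$ and $\Omega=\{x\in\B_n:Tf(x)>\lambda\}$, then
\[
\int_\Omega(Tf-\lambda)\,d\mu\le C_0\,\mu(\Omega).
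\]
\end{lemma}

\begin{proof}
If $\Omega=\B_n=B(0,2)$, apply (\ref{energy}). Otherwise fix $x\in\Omega$ and let $r=\inf\{\rho(x,y):y\in\B_n\setminus\Omega\}$, which is positive by (\ref{radial}). Let $t=t(x)$ be the largest $\tau\ge0$ for which $\mu(B(x,\tau))\ge A\tau^{s+1}/r$. By (\ref{growth}) every such $\tau$ is at most $r$, and a largest one exists because $\mu(B(x,\tau))$ increases with $\tau$. Thus $B_x=B(x,t)$ lies in $\Omega$, and
\begin{equation}\label{stop}
\mu(B_x)\ge At^{s+1}/r,\qquad\mu(B(x,\tau))\le A\tau^{s+1}/r\quad\text{for }\tau>t.
\end{equation}

Choose $x'\notin\Omega$ with $\rho(x,x')\le2r$, and divide the integral $Tf(x)$ into three parts. The part over $\rho(x,y)\ge4r$ is at most $Tf(x')+21A\le\lambda+21A$, by (\ref{k2}) and (\ref{tail}). The part over $t\le\rho(x,y)<4r$ is at most $A+4sA\le9A$, by (\ref{k1}), (\ref{shell}) and (\ref{stop}). What remains is the part over $B_x$. Hence
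\begin{equation}\label{local}
Tf(x)-\lambda\le30A+T\chi_{B_x}(x).
\end{equation}

Apply Vitali's selection to the balls $B_x$ with $t(x)>0$: run through the dyadic ranges of radii in decreasing order, each time enlarging the chosen family to a maximal disjoint one. We get disjoint balls $B_i=B(x_i,t_i)$ such that each of these $B_x$ meets some $B_i$ with $t(x)\le2t_i$. There are countably many, since each has positive measure. By the triangle inequality both $x$ and $B_x$ lie in $B_i'=B(x_i,5t_i)$. So (\ref{local}) gives
\[
Tf-\lambda\le30A+\sum_i\chi_{B_i'}T\chi_{B_i'}\quad\text{on }\Omega.
\]
By (\ref{energy}) and (\ref{stop}), the $i$th term has integral at most
\[
E\mu(B(x_i,5\kappa t_i))\le(5\kappa)^3E\mu(B_i).
\]
Since the $B_i$ are disjoint subsets of $\Omega$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
The truncations $\min(W,R)$ satisfy the same hypotheses. By monotone convergence we may therefore assume that $0<\|T\|<\infty$. For Borel sets $F,G$ and any $\lambda>0$, the lemma and Chebyshev's inequality give
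\[
\int_GT\chi_F\,d\mu\le\lambda\mu(G)+C_0\,\mu\{T\chi_F>\lambda\}\le\lambda\mu(G)+C_0\frac{\|T\|^2}{\lambda^2}\mu(F).
\]
Let $f\ge0$ and $m(u)=\mu\{f>u\}$. For $0<u<v$ take $F=\{f>u\}$, $G=\{f>v\}$ and $\lambda=\frac16\|T\|(v/u)^{2/3}$. Since $f=\int_0^\infty\chi_{\{f>u\}}\,du$ and $W$ is symmetric,
\begin{align*}
\ip{Tf}{f}&\le2\iint_{0<u<v}\left[\frac{\|T\|}6\Big(\frac vu\Big)^{2/3}m(v)+36C_0\Big(\frac uv\Big)^{4/3}m(u)\right]du\,dv\\
&=\Big(\frac{\|T\|}2+108C_0\Big)\int_0^\infty2u\,m(u)\,du=\Big(\frac{\|T\|}2+108C_0\Big)\|f\|_{L^2(\mu)}^2.
\end{align*}
As $T$ is self-adjoint with a nonnegative kernel, $\|T\|\le\|T\|/2+108C_0$.
\end{proof}

\section{Carleson measures for the Besov-Sobolev spaces}

For $0<\sigma\le1/2$ the kernel $\re k_w(z)$ is nonnegative, and the operator $T$ with this kernel satisfies
\begin{equation}\label{TT}
\|T\|\le\Car{\mu}^2\le2\|T\|.
\end{equation}
To see this, let $f$ be bounded and supported in $\{|w|\le t\}$ for some $t<1$, and put $F_f=\int k_wf(w)\,d\mu(w)$. Then $\ip{h}{F_f}=\int h\bar f\,d\mu$ for all $h\in B_2^\sigma$, so $\Car{\mu}=\sup_f\|F_f\|/\|f\|_{L^2(\mu)}$. For real $f$ we have $\|F_f\|^2=\ip{Tf}{f}$. Separating real and imaginary parts gives (\ref{TT}).

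\subsection{The case $\sigma=1/2$: testing on tents}

\begin{theorem}\label{test}
There is an absolute constant $C$ such that, for $H_n^2$ with $1\le n\le\infty$,
\[
\mathsf{E}(\mu)\le\Car{\mu}^2\le C\,\mathsf{E}(\mu).
\]
Moreover $\mu(B(\zeta,r))\le16\,\mathsf{E}(\mu)r^2$ for every tent.
\end{theorem}

\begin{proof}
We first check that $W=P$ satisfies (\ref{k1}) and (\ref{k2}) with $s=2$. Only (\ref{k2}) needs proof. We have
\begin{gather*}
|x-y|^2+(1-|x|^2)+(1-|y|^2)=2\re(1-\ip{x}{y})\le2\rho(x,y)^2,\\
\ip{x-x'}{y}=\ip{x-x'}{y-x}+(1-\ip{x'}{x})-(1-|x|^2).
\end{gather*}
Hence $|\ip{x-x'}{y}|\le2\rho(x,x')\rho(x,y)+3\rho(x,x')^2$. If $\rho(x,y)\ge2\rho(x,x')$, then $\rho(x',y)\ge\rho(x,y)/2$, and so
\[
|P(x,y)-P(x',y)|\le\frac{|\ip{x-x'}{y}|}{\rho(x,y)^2\rho(x',y)^2}\le\frac{14\,\rho(x,x')}{\rho(x,y)^3}.
\]

Next let $B=B(\zeta,r)$ be a tent. If $r>1$, then $\mu(B)\le2\mathsf{E}(\mu)$ because $P\ge1/2$. If $r\le1$, put $z=(1-r^2)\zeta$. Then $\|k_z\|\le1/r$. For $w\in B$ we have $|1-\ip{z}{w}|\le2r^2$ and $\re(1-\ip{z}{w})\ge r^2$, so $P(z,w)\ge1/(4r^2)$. With $f$ the indicator of $B\cap\{|w|\le t\}$,
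\[
\frac1{4r^2}\int f\,d\mu\le\re F_f(z)\le\frac{\|F_f\|}r\le\frac{\sqrt{\mathsf{E}(\mu)\mu(B)}}r.
\]
Letting $t\to1$ proves the last assertion.

By (\ref{tent}), Theorem \ref{positive} now applies with $A=64\mathsf{E}(\mu)$, $E=\mathsf{E}(\mu)$ and $\kappa=3$. Since also $\mathsf{E}(\mu)\le\|T\|$, the result follows from (\ref{TT}).
\end{proof}

\subsection{Bergman trees and their rotations}\label{trees}

From now on $n<\infty$, and $r_N=2^{-N/2}$ for $N\in\mathbb{Z}$.

\begin{definition}\label{tree}
A Bergman tree with constant $M\ge1$ is a rooted tree $\mathcal{T}_n$ indexing a Borel partition of $\B_n$ into kubes $K_\alpha$, with points $c_\alpha\in K_\alpha$, such that the following hold.
\begin{enumerate}
\item The kubes of depth $N$ fill the shell $2^N\le(1+|z|)/(1-|z|)<2^{N+1}$. We say that the points of this shell have depth $N$.
\item The vertices of each depth are partitioned into rings. The union of the kubes in a ring is invariant under $z\mapsto e^{it}z$, and their parents belong to a single ring. Thus $S[\alpha]=\bigcup_{\beta\in[\alpha]}S(\beta)$ is also invariant.
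\item For each $\alpha$ of depth $N$ there is $\zeta_\alpha\in\partial\B_n$ with
\begin{equation}\label{sandwich}
B(\zeta_\alpha,r_N/M)\subset S(\alpha)\subset B(\zeta_\alpha,Mr_N),
\end{equation}
and $\rho^*(z,\zeta_\alpha)<Mr_N$ for all $z\in S[\alpha]$.
\end{enumerate}
\end{definition}

Fix such a tree, and an integer $p$ with $2^{p/2}\ge40M^2$. For $t>0$ let $\nu(t)$ be the largest integer $N$ with $4Mt\le r_N$, so that $r_{\nu(t)}\approx t$. For $z\in K_\beta$ and $w\in K_{\beta'}$ put
\[
a(z,w)=d(\beta\wedge\beta'),\qquad b(z,w)=d([\beta]\wedge[\beta']).
\]
By the third property of the tree,
\begin{equation}\label{upper}
\rho(z,w)\le2Mr_{a(z,w)},\qquad\rho^*(z,w)\le2Mr_{b(z,w)}.
\end{equation}
Both inequalities can be reversed, up to constants, for a fixed proportion of the rotations.

\begin{lemma}\label{rotate}
There is $c=c(n,M)>0$ such that, for all $z,w\in\B_n$, the set of $U\in\mathcal{U}_n$ with
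\[
a(Uz,Uw)\ge\nu(\rho(z,w))-p\quad\text{and}\quad b(Uz,Uw)\ge\nu(\rho^*(z,w))
\]
has Haar measure at least $c$.
\end{lemma}

\begin{proof}
The cap $Q(\eta,r)=\{\xi\in\partial\B_n:\rho(\xi,\eta)<r\}$ has normalized surface measure $|Q(\eta,r)|\approx\min(r,1)^{2n}$ \cite[Proposition 5.1.4]{Rud}. For $N\ge0$ let $G_N$ be the union of the caps $Q(\zeta_\alpha,r_N/(2M))$ with $d(\alpha)=N$. These are disjoint by (\ref{sandwich}). For $N<0$ let $G_N=\partial\B_n$.

Let $N\ge0$. By (\ref{radial}) and (\ref{sandwich}), each point of the sphere is within $2Mr_N$ of some $\zeta_\alpha$ of depth $N$. So if $R\ge5Mr_N$, the caps of $G_N$ that lie in $Q(\eta,R)$ cover $Q(\eta,R/2)$ once their radii are multiplied by $4M^2$. Therefore
\[
|G_N\cap Q(\eta,R)|\ge c_1|Q(\eta,R)|,\qquad R\ge5Mr_N,
\]
and in particular $|G_N|\ge c_1$. Put $i=\nu(\rho(z,w))-p$ and $j=\nu(\rho^*(z,w))$. Then $j\ge i+p$, so the last estimate with $N=j$ applies to each cap of $G_i$. This gives $|G_i\cap G_j|\ge c_1^2$.

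Write $z=|z|\zeta$. The set of $U$ with $U\zeta\in G_i\cap G_j$ has measure at least $c_1^2$; take such a $U$. By (\ref{radial}), $Uz$ and $Uw$ are within $\rho$-distance $2\rho(z,w)\le r_i/(2M)$ of $U\zeta$. If $i\ge0$ they therefore lie in one tent $B(\zeta_\alpha,r_i/M)\subset S(\alpha)$ with $d(\alpha)=i$. They are also within $\rho^*$-distance $2\rho^*(z,w)\le r_j/(2M)$ of $U\zeta$. If $j\ge0$ they therefore lie in one invariant set $S[\beta]$ with $d(\beta)=j$. For negative $i$ or $j$ the corresponding inequality is trivial.
\end{proof}

\subsection{The split tree condition}

\begin{theorem}\label{main}
Let $\ell\ge p$ and $L\ge\ell+p$. Then $\mu$ is a Carleson measure for $H_n^2$ if and only if (\ref{simple}) and (\ref{split}) hold uniformly over the unitary rotations of $\mathcal{T}_n$, and
\[
c\Car{\mu}^2\le\mathsf{A}(\mu)+\mathsf{S}(\mu)\le C\Car{\mu}^2
\]
with constants depending only on $n$, $M$ and $L$. The same is true with (\ref{split2}) in place of (\ref{split}), for every $L$ that is large enough in terms of $M$.
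\end{theorem}

\begin{proof}
We abbreviate $\rho(z,w)$ and $\rho^*(z,w)$ to $\rho$ and $\rho^*$. Let $\delta,\delta'$ have depth $m$, and let $z\in S(\delta)$, $w\in S(\delta')$. Then
\[
d^*([\delta],[\delta'])=2m-2\max_Ub(Uc_\delta,Uc_{\delta'}),\qquad|\rho^*-\rho^*(c_\delta,c_{\delta'})|\le4Mr_m.
\]
If $d^*([\delta],[\delta'])>2\ell$, Lemma \ref{rotate} gives $\nu(\rho^*(c_\delta,c_{\delta'}))<m-\ell$, and hence $\rho^*(c_\delta,c_{\delta'})>r_{m-\ell}/(4M)\ge10Mr_m$. Otherwise (\ref{upper}) gives $\rho^*(c_\delta,c_{\delta'})\le2Mr_{m-\ell}$. Thus
\begin{align}
d^*([\delta],[\delta'])>2\ell&\ \Longrightarrow\ \rho^*\ge r_m,\label{far}\\
d^*([\delta],[\delta'])\le2\ell&\ \Longrightarrow\ \rho^*\le6Mr_{m-\ell}.\label{near}
\end{align}
The left side of (\ref{split}) is $\iint\Gamma_\alpha\,d\mu\,d\mu$, where
\[
\Gamma_\alpha(z,w)=\sum_{k\ge0}\sum_{\gamma\ge\alpha}2^{d(\gamma)-k}\sum_{(\delta,\delta')\in\mathcal{G}^{(k)}(\gamma)}\chi_{S(\delta)}(z)\chi_{S(\delta')}(w).
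\]
This kernel vanishes off $S(\alpha)\times S(\alpha)$. At a given point $(z,w)$ there is at most one nonzero term for each depth $m=d(\delta)$, and it equals $2^{2a(z,w)-m+2}$.

\medskip\noindent\emph{Necessity.} By (\ref{far}) only depths with $2^{-m}\le(\rho^*)^2$ contribute. Summing over these and using (\ref{upper}) and (\ref{size}),
\[
\Gamma_\alpha(z,w)\le8\cdot2^{2a(z,w)}(\rho^*)^2\le C(\rho^*)^2\rho^{-4}\le CP(z,w).
\]
So the left side of (\ref{split}) is at most $C\|T\|I^*\mu(\alpha)$, and (\ref{TT}) applies. The simple condition follows from Theorem \ref{test} and (\ref{sandwich}). Both estimates hold equally for every rotation of the tree.

\medskip\noindent\emph{Sufficiency.} We verify the hypotheses of Theorem \ref{positive}. Let $B=B(x,r)$ be nonempty. By (\ref{tent}) and (\ref{sandwich}), $B$ lies in a rotation of some $S(\alpha)$ of depth $\max(0,\nu(r))$. Hence (\ref{growth}) holds with $s=2$ and $A=C\mathsf{A}(\mu)$.

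Let $N=\max(0,\nu(2r)-p)$, so that $r_N\le Cr$. We claim that for $z,w\in B$
\begin{equation}\label{average}
P(z,w)\le C+C\frac{(1-|z|)+(1-|w|)}{\rho^4}+C\int_{\mathcal{U}_n}\sum_{d(\alpha)=N}\Gamma_\alpha(Uz,Uw)\,dU.
\end{equation}
Put $j=\nu(\rho^*)$ and $m=j+L$. If $\nu(\rho)<p$, then $\rho\ge c$ and the first term suffices. If one of the points, say $z$, has depth less than $m$, then $1-|z|>2^{-m}\ge c(\rho^*)^2$, and the first two terms suffice by (\ref{size}).

In the remaining case take $U$ as in Lemma \ref{rotate}, and let $\delta,\delta'$ be the vertices of depth $m$ with $Uz\in S(\delta)$ and $Uw\in S(\delta')$. Since $b(Uz,Uw)\ge m-L$, we have $d([\delta],[\delta'])\le2L$. Since $L\ge\ell+p$,
\[
\rho^*>r_{j+1}/(4M)\ge7Mr_{m-\ell},
\]
so $d^*([\delta],[\delta'])>2\ell$ by (\ref{near}). Thus $(\delta,\delta')$ belongs to some $\mathcal{G}^{(k)}(\gamma)$, with $d(\gamma)=a(Uz,Uw)\ge\nu(\rho)-p\ge N$. This pair contributes
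\[
2^{2d(\gamma)-m+2}\ge c(\rho^*)^2\rho^{-4}
\]
to the integrand. These $U$ have measure at least $c$, and (\ref{average}) follows from (\ref{size}).

Now integrate (\ref{average}) over $B\times B$. The first term gives at most $C\mu(\B_n)\mu(B)\le C\mathsf{A}(\mu)\mu(B)$. The second has the same bound, since $(1-|z|)\int\rho(z,w)^{-4}d\mu(w)\le2A$ by (\ref{radial}) and (\ref{tail}). In the third, fix $U$ and apply (\ref{split}) to the rotated tree. Only those $\alpha$ for which $U^{-1}S(\alpha)$ meets $B$ matter. These sets are disjoint and lie in $B(x,r+2Mr_N)\subset B(x,\kappa r)$, with $\kappa$ independent of $B$. Altogether,
\[
\int_B\int_BP\,d\mu\,d\mu\le C\big(\mathsf{A}(\mu)+\mathsf{S}(\mu)\big)\,\mu(B(x,\kappa r)).
\]
Theorem \ref{positive} and (\ref{TT}) finish the proof for (\ref{split}).

\medskip\noindent\emph{The form (\ref{split2}).} Now let $\Gamma_\alpha$ equal $2^{2a-b}$ on $K_\beta\times K_{\beta'}$ for the pairs admitted in (\ref{split2}), and zero elsewhere. For $z\in K_\beta$ and $w\in K_{\beta'}$ we have $\rho^*\approx\rho^*(c_\beta,c_{\beta'})$. Indeed, both are at least $c(r_{d(\beta)}+r_{d(\beta')})$ by (\ref{radial}), and they differ by at most $2M(r_{d(\beta)}+r_{d(\beta')})$. By (\ref{upper}) and Lemma \ref{rotate}, $\max_Ub(Uc_\beta,Uc_{\beta'})$ is therefore within a constant $L_0(M)$ of $\nu(\rho^*)$. On admitted pairs this gives $2^{-b}\le C(\rho^*)^2$, and so $\Gamma_\alpha\le CP$. If $L\ge L_0$, each rotation of Lemma \ref{rotate} carries $(z,w)$ into an admitted pair, where $2^{2a-b}\ge c(\rho^*)^2\rho^{-4}$ by that lemma and (\ref{upper}). So (\ref{average}) holds, and the rest of the proof is unchanged.
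\end{proof}

\subsection{The case $0<\sigma<1/2$}\label{small}

The same argument gives the characterization in \cite{ARS} for the smaller spaces.

\begin{theorem}
Let $0<\sigma<1/2$. For $B_2^\sigma(\B_n)$, $\Car{\mu}^2$ is comparable to the least $C$ for which the tree condition
\begin{equation}\label{treecond}
\sum_{\beta\ge\alpha}\big[2^{\sigma d(\beta)}I^*\mu(\beta)\big]^2\le CI^*\mu(\alpha),\qquad\alpha\in\mathcal{T}_n,
\end{equation}
holds for all unitary rotations of $\mathcal{T}_n$.
\end{theorem}

\begin{proof}
Let $s=4\sigma$ and $W=\rho^{-s}$. Then $\cos(\pi\sigma)W\le\re k_w(z)\le W$, and (\ref{k2}) holds by the triangle inequality and the convexity of $t^{-s}$. The left side of (\ref{treecond}) is the integral of
\[
\Gamma_\alpha(z,w)=\sum_{\beta\ge\alpha}2^{2\sigma d(\beta)}\chi_{S(\beta)}(z)\chi_{S(\beta)}(w).
\]
By (\ref{upper}), $\Gamma_\alpha\le CW$, which gives necessity. Conversely, the term $\beta=\alpha$ of (\ref{treecond}) yields (\ref{growth}), as before. Lemma \ref{rotate} yields (\ref{average}) with $W$ in place of $P$ and without the middle term. Integrating as above we obtain (\ref{energy}), and Theorem \ref{positive} applies.
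\end{proof}

\section{Appendix: Two constructions of trees}

Trees satisfying Definition \ref{tree} can be made by Christ's method \cite{Chr}. Let $q=2^{-7/2}$. At stage $j\ge1$ choose a maximal $q^j$-separated family of circles $\{e^{it}\zeta\}$ in $\partial\B_n$, and on each a maximal $q^j$-separated set of points. Let $\pi_j(\eta)$ be the nearest chosen point on the chosen circle nearest to $\eta$, with ties broken by a fixed ordering. Then $\rho(\eta,\pi_j\eta)\le2q^j$, and $\pi_j(\eta)=\zeta$ if $\eta$ is within $q^j/2$ of the chosen point $\zeta$.

The vertices of depth $N\ge1$ are the points $\zeta$ of stage $j=\lceil N/7\rceil$. The kube of $\zeta$ consists of the $z$ of depth $N$ with $\pi_j(z/|z|)=\zeta$, and a ring consists of the vertices on one circle. The parent of $\zeta$ is the root if $N=1$, is $\pi_{j-1}(\zeta)$ if the stage changes, and is $\zeta$ otherwise. Summing a geometric series gives the outer bounds in Definition \ref{tree}. Since $2q/(1-q)<1/4$, it also gives $B(\zeta,q^j/8)\subset S(\zeta)$.

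The second construction explains why $\ell$ and $L$ cannot be fixed in advance. The distance $d^*$ is a minimum over all rotations, so one unusually wide family of rings at a given depth affects every pair at that depth.

\begin{proposition}\label{example}
For $n=2$ the construction of \cite[Section 4.2.1]{ARS} can be carried out so that (\ref{simple}) implies (\ref{split}) with $(\ell,L)=(1,2)$. For this tree the two conditions, imposed on all rotations, do not imply that $\mu$ is a Carleson measure for $H_2^2$.
\end{proposition}

\begin{proof}
The complex lines in $\mathbb{C}^2$ form a round two-sphere. At depth $N$ the construction partitions this sphere into cells. Each cell must lie between the discs of Bergman radii $1$ and $2$ about its center, measured on $|z|=\tanh N\theta$, where $\theta=\frac12\log2$. The rings lie over the cells, and the points $c_\alpha$ lie over the centers. The parent of a cell is the cell of depth $N-1$ containing its center. How the rings are cut into kubes will not matter, and the outer inclusion in (\ref{sandwich}) always holds.

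Lines at angle $\phi$ are at Bergman distance $\beta$, where
\[
\sinh(\beta/2)=\sinh(N\theta)\sin(\phi/2).
\]
Let $u_N/2$ be the angular radius of the smaller disc. Then $u_{N-1}/u_N\to\sqrt2$, and the larger disc has radius $(\cosh\frac12+o(1))u_N>1.12u_N$. We need only specify the cells for large $N$, when the sphere is nearly flat at scale $u_N$.

Let $x_N$ be the point at arclength $1/N$ along a fixed great circle $\Lambda$, and let $x_N'$ be its antipode. Take parallels $u_N$ apart with poles $x_N,x_N'$, and on each put as many equally spaced $u_N$-separated points as possible. Delete the points within $10u_N$ of $x_N$ or $x_{N+1}$. Insert the points of $\Lambda$ at signed distances $0,\pm1.5u_N,\pm3u_N$ from $x_N$, and $0,\pm1.6u_N$ from $x_{N+1}$. Enlarge to a maximal $u_N$-separated set; these are the centers of depth $N$. Outside discs of radius $O(u_N)$ about $x_N,x_N',x_{N+1}$, every point is within $0.71u_N$ of a center.

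Assign each point to a nearest center, with two exceptions. Points of the arc $J_N\subset\Lambda$ of length $4.9u_N$ centered at $x_N$ go to the nearest of the three middle centers there. The two points of $\Lambda$ at distance $1.5u_{N+1}\approx1.06u_N$ from $x_{N+1}$ go to $x_{N+1}$. These assignments are allowed. Each of these points is within $1.12u_N$ of the center receiving it, and more than $u_N/2$ from the other inserted centers. Any further center within $u_N/2$ of it would be closer than $u_N$ to an inserted one, because $0.8^2+0.5^2<1$.

Now $J_N$ is covered by three cells with a common parent. The group $\mathcal{U}_2$ is transitive on pairs of lines with a given angle. Hence $d^*([\delta],[\delta'])\le2$ whenever $\delta,\delta'$ have depth $N$ and their centers make an angle of at most $4.9u_N$. On the other hand, centers with a common grandparent are at most $1.42(u_{N-1}+u_{N-2})<4.9u_N$ apart, unless they are within $O(u_N)$ of some $x_i$ or $x_i'$ with $N-2\le i\le N$. Call $\delta$ exceptional if it lies in such a position or has small depth. Only exceptional $\delta$ occur in (\ref{split}). Since $u_N$ decays exponentially, the sets $S(\delta)$ with $\delta$ exceptional have bounded overlap. So the left side of (\ref{split}) is at most
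\[
\sum_{\substack{\delta\ge\alpha\\ \text{exceptional}}}I^*\mu(\delta)\sum_{\gamma\le\delta}2^{2d(\gamma)-d(\delta)+2}I^*\mu(\gamma)\le C\mathsf{A}(\mu)I^*\mu(\alpha).
\]

It remains to see that (\ref{simple}) alone is not sufficient. Fix a large integer $J$. Since $|Q(\zeta,r)|\approx r^4$, each cap of radius $r\le1$ contains $J^2$ caps of radius $r/J$ at mutual distances at least $r/J$. We can choose two of them to be at $\rho^*$-distance at least $r/J$. Iterating gives a Cantor set whose natural probability measure $\omega$ satisfies $\omega(Q(\zeta,r))\le Cr^2$. Each generation contributes at least a fixed positive amount to $\iint(\rho^*)^2\rho^{-4}\,d\omega\,d\omega$, so this integral is infinite. The images $\omega_t$ of $\omega$ under $z\mapsto tz$ satisfy (\ref{simple}) uniformly, while $\Car{\omega_t}\to\infty$ as $t\to1$ by (\ref{size}), (\ref{TT}) and Fatou's lemma. If $t_k\to1$ fast enough, $\sum2^{-k}\omega_{t_k}$ satisfies (\ref{simple}) for all rotations and is not a Carleson measure.
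\end{proof}

\begin{thebibliography}{NTV}

\bibitem[AM]{AM} J. Agler and J. E. McCarthy, Complete Nevanlinna-Pick kernels, \emph{J. Funct. Anal.} 175 (2000), 111--124.

\bibitem[ARS]{ARS} N. Arcozzi, R. Rochberg and E. Sawyer, Carleson measures for the Drury-Arveson Hardy space and other Besov-Sobolev spaces on complex balls, \emph{Adv. Math.} 218 (2008), 1107--1180. Numbering refers to arXiv:0706.0435.

\bibitem[CH]{CH} N. Chalmoukis and M. Hartz, Potential theory and boundary behavior in the Drury-Arveson space, arXiv:2410.07773.

\bibitem[Chr]{Chr} M. Christ, A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral, \emph{Colloq. Math.} 60/61 (1990), 601--628.

\bibitem[HM]{HM} T. Hyt\"onen and H. Martikainen, Non-homogeneous $Tb$ theorem and random dyadic cubes on metric measure spaces, \emph{J. Geom. Anal.} 22 (2012), 1071--1107.

\bibitem[KV]{KV} N. J. Kalton and I. E. Verbitsky, Nonlinear equations and weighted norm inequalities, \emph{Trans. Amer. Math. Soc.} 351 (1999), 3441--3497.

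\bibitem[NTV]{NTV} F. Nazarov, S. Treil and A. Volberg, Weak type estimates and Cotlar inequalities for Calder\'on-Zygmund operators on nonhomogeneous spaces, \emph{Internat. Math. Res. Notices} (1998), 463--487.

\bibitem[Rud]{Rud} W. Rudin, \emph{Function Theory in the Unit Ball of $\mathbb{C}^n$}, Springer, 1980.

\bibitem[SW]{SW} E. M. Stein and G. Weiss, An extension of a theorem of Marcinkiewicz and some of its applications, \emph{J. Math. Mech.} 8 (1959), 263--284.

\bibitem[Tch]{Tch} E. Tchoundja, Carleson measures for the generalized Bergman spaces via a $T(1)$-type theorem, \emph{Ark. Mat.} 46 (2008), 377--406.

\bibitem[Tol]{Tol} X. Tolsa, \emph{Analytic Capacity, the Cauchy Transform, and Non-homogeneous Calder\'on-Zygmund Theory}, Birkh\"auser, 2014.

\bibitem[VW]{VW} A. Volberg and B. D. Wick, Bergman-type singular integral operators and the characterization of Carleson measures for Besov-Sobolev spaces on the complex ball, \emph{Amer. J. Math.} 134 (2012), 949--992.

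\bibitem[Zhu]{Zhu} K. Zhu, \emph{Spaces of Holomorphic Functions in the Unit Ball}, Springer, 2005.

\end{thebibliography}

\end{document}
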